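\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\mathcal O}

\title{Lipschitz Stability of an Inverse Problem of Transmission Waves\\ with Star-Shaped Interfaces and Arbitrary Monotone Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a potential from one boundary measurement, in a wave equation whose main coefficient jumps across an interface. For variable jumps, Lipschitz stability was known for strictly convex interfaces, under a restriction on the oscillation of the jump. We prove it under the hypotheses of the multiplier method: a star-shaped inclusion, a jump of one sign that may vanish, and the multiplier condition. The observation time is explicit and cannot be lowered in this class. The main tool is a one-parameter Carleman estimate whose weight need not be constant on the interface and may have an arbitrarily small corner there. Under a convexity hypothesis, stability is equivalent to observability beyond a geometric time. A counterexample shows that observability alone does not even imply uniqueness.
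\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^2$ domain. Let $\Omega_1$ be a $C^2$ open set with $\overline\Omega_1\subset\Omega$, and put $\Omega_2=\Omega\setminus\overline\Omega_1$ and $\Gamma_*=\partial\Omega_1$. Neither $\Omega_1$ nor $\Omega_2$ has to be connected. The \emph{main coefficient} $a$ equals $a_j$ in $\Omega_j$, where $a_j\in C^1(\overline\Omega_j)$ is positive. For a \emph{potential} $p\in L^\infty(\Omega)$ we write $L_p=\partial_t^2-\dv(a\nabla)+p$, and we denote by $u_p$ the weak solution of
\begin{equation}\label{wave}
\left\{\begin{array}{ll}
L_pu=F&\text{in }(0,T)\times\Omega,\\
u=g&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u^0,\quad\partial_tu(0)=u^1&\text{in }\Omega.
\end{array}\right.
\end{equation}
We study the following inverse problem.
\begin{quote}\emph{For one known set of data $(F,g,u^0,u^1)$, does the flux of $u_p$ through an open part $\Gamma_0$ of $\partial\Omega$ determine $p$ in a Lipschitz way?}\end{quote}

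\subsection{Review of related literature}

For smooth $a$, the standard approach is the method of Bukhgeim and Klibanov \cite{BK}, which rests on Carleman estimates. Lipschitz stability was derived from observability and compactness in \cite{PY,Y}, and directly from a Carleman estimate in \cite{IY}. Stefanov and Uhlmann \cite{SU} obtained sharp times by alternating local Carleman estimates with Tataru's unique continuation theorem \cite{Tat}.

For transmission waves, the multiplier method of Lions \cite{Lions} gives observability when, for some $x_0$ and $\rho>0$,
\begin{equation}\label{lions}
(x-x_0)\cdot\nu_1\ge0\ \text{ and }\ a_1\ge a_2\ \text{ on }\Gamma_*,\qquad
\nabla a\cdot(x-x_0)\le2(1-\rho)a\ \text{ in }\Omega_1\cup\Omega_2 .
\end{equation}
Here $\nu_1$ is the exterior unit normal of $\Omega_1$. Results on the inverse problem have required more. Baudouin, Mercado and Osses \cite{BMO} treated constants $a_1>a_2$ and a strictly convex interface. Carleman weights for a class of non-convex interfaces in the plane, still with constant $a_j$, were built in \cite{BGM}. Variable jumps were reached by Baudouin, Imba, Mercado and Osses \cite{BIMO}, the work closest to this one. They assume that $\Omega_1$ is $C^3$ and strictly convex, that $a_j\in C^2$ satisfies a multiplier condition, and that
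\begin{equation}\label{pinch}
\max_{\Gamma_*}\frac{a_1}{a_2}<\min_{\Gamma_*}\Big(\frac{a_1}{a_2}\Big)^2 .
\end{equation}
They raise the questions of wider classes of coefficients and geometries, and of a sharp time. Related results on unique continuation, controllability and nested interfaces are in \cite{Fil,Gag,JZ}.

We show that \eqref{lions} suffices. The global scheme comes from \cite{PY,Y,SU}. What is new is the Carleman estimate at points where the level sets of the weight cross the interface.

\subsection{Basic properties, weight function and admissible coefficients}

A \emph{finite energy} function is an element of $C([0,T];H_0^1(\Omega))\cap C^1([0,T];L^2(\Omega))$, and likewise on other intervals. Equations hold in the sense of distributions in all of $\Omega$, so they include the transmission conditions. Put $\mathcal N(z)=\sup_t\|\nabla_{t,x}z(t)\|_{L^2}$. Besides the energy estimate, we use the hidden regularity inequality
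\begin{equation}\label{hidden}
\|\partial_\nu z\|^2_{L^2((0,T)\times\partial\Omega)}\le C\mathcal N(z)\big(\mathcal N(z)+\|L_0z\|_{L^1(0,T;L^2(\Omega))}\big),
\end{equation}
which comes from a multiplier supported near $\partial\Omega$ \cite{Lions}.

For $\mu\in C^2(\R^d)$ define
\[
\M[\mu]=D^2\mu-\frac{\nabla a\cdot\nabla\mu}{2a}\,I,\qquad
\Gamma_\mu^+=\{x\in\partial\Omega:\partial_\nu\mu>0\}.
\]
We impose a \emph{multiplier condition}: for some $\rho>0$,
\begin{equation}\tag{H.1}\label{H1}
\M[\mu]\ge\rho I\quad\text{in }\Omega_1\cup\Omega_2 .
\end{equation}
We also impose a \emph{jump condition}: in a neighbourhood of each point of $\Gamma_*$,
\begin{equation}\tag{H.2}\label{H2}
a_1-a_2\ \text{ and }\ \partial_{\nu_1}\mu\ \text{ are both nonnegative, or both nonpositive, on }\Gamma_* .
\end{equation}
For $\mu=|x-x_0|^2/2$, both conditions follow from \eqref{lions}. On the data we assume, as in \cite{BIMO}, that
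\begin{equation}\label{data}
u_p\in H^1(0,T;L^\infty(\Omega)),\qquad|u^0|\ge\delta>0\ \text{ a.e. in }\Omega .
\end{equation}

Two times will appear. The first is
\[
T_0=\frac1\rho\,\sup_\Omega\frac{|\nabla\mu|}{\sqrt a}.
\]
By a \emph{path} we mean a piecewise $C^1$ curve that meets $\Gamma_*$ finitely many times. Its \emph{travel time} is $\int a^{-1/2}|dx|$. For $x\in\Omega$ and $c<\mu(x)$, let $d_c(x)$ be the infimum of the travel times of the paths that go from $x$ to $\Gamma_0$ through $\Omega$ and on which $\mu>c$. The second time is
\[
T_1=\sup\{d_c(x):x\in\Omega,\ c<\mu(x)\}.
\]

\subsection{Main results}

Let $L^\infty_{\le m}(\Omega)$ be the closed ball of radius $m$ in $L^\infty(\Omega)$. We say that \emph{Lipschitz stability} holds if for every $m>0$ there is $C>0$ such that
\begin{equation}\tag{S}\label{S}
\|p-q\|_{L^2(\Omega)}\le C\|\partial_\nu\partial_t(u_p-u_q)\|_{L^2((0,T)\times\Gamma_0)}\qquad\forall q\in L^\infty_{\le m}(\Omega).
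\end{equation}

\begin{theorem}[Lipschitz stability]\label{thmS}
Assume \eqref{H1}, \eqref{H2} and \eqref{data}. If $T>T_0$, then \eqref{S} holds with $\Gamma_0=\Gamma^+_\mu$.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{data}.
\begin{enumerate}
\item[(i)] Under \eqref{lions}, estimate \eqref{S} holds for
\[
\Gamma_0=\{x\in\partial\Omega:(x-x_0)\cdot\nu>0\},\qquad T>T_0=\frac1\rho\sup_\Omega\frac{|x-x_0|}{\sqrt{a(x)}} .
\]
\item[(ii)] This time is sharp. Let $\Omega$ be a ball centred at a point $x_0\in\Gamma_*$, let $\Omega_1$ be convex, let $a_2$ be constant, and assume \eqref{lions} with $\rho=1$. Then \eqref{S} fails for every $T<T_0$, even with $\Gamma_0=\partial\Omega$.
\item[(iii)] The stability theorem of \cite{BIMO} holds for large $T$, with the same observation set, when \eqref{pinch} is replaced by $a_1\ge a_2$ on $\Gamma_*$.
\end{enumerate}
\end{corollary}

The next result compares \eqref{S} with the \emph{observability inequality}
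\begin{equation}\tag{O}\label{O}
\|\partial_tz(0)\|_{L^2(\Omega)}\le C\|\partial_\nu z\|_{L^2((0,T)\times\Gamma_0)}
\end{equation}
for finite energy solutions of $L_0z=0$ with $z(0)=0$. It also covers the case
\begin{equation}\tag{H.2$'$}\label{H3}
\mu\text{ is constant on }\Gamma_* ,
\end{equation}
which contains the geometry of \cite{BIMO} and puts no condition on the jump.

\begin{theorem}[Stability and observability]\label{thmE}
Assume \eqref{H1}, \eqref{data}, and one of \eqref{H2}, \eqref{H3}. Let $\Gamma_0\supset\Gamma_\mu^+$ be open in $\partial\Omega$. Then $T_1\le T_0$ under \eqref{H2}, and $T_1\le2T_0$ under \eqref{H3}. For every $T>T_1$:
\begin{enumerate}
\item[(i)] if $q\in L^\infty(\Omega)$ and $\partial_\nu(u_p-u_q)=0$ on $(0,T)\times\Gamma_0$, then $q=p$;
\item[(ii)] \eqref{S} holds if and only if \eqref{O} holds.
\end{enumerate}
\end{theorem}

One would like \eqref{O} to imply \eqref{S} with no geometric hypothesis. This is false, even without an interface.

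\begin{theorem}[Observability is not sufficient]\label{thmX}
Let $a\equiv1$. There are a bounded domain $\Omega\subset\R^2$ with analytic boundary, an open set $\Gamma_0\subset\partial\Omega$, a real potential $p\in C^\infty(\overline\Omega)$ with $p\not\equiv0$, and smooth real data $(F,g,u^0,u^1)$ with $u^0\ge1/2$, with the following properties. Inequality \eqref{O} holds for large $T$. The solutions $u_p$ and $u_q$, for $q\equiv0$, are smooth, and $\partial_\nu u_p=\partial_\nu u_q$ on $(0,\infty)\times\Gamma_0$.
\end{theorem}

The positive results rest on the following estimate. Note that the function $\phi$ in it may be arbitrarily small.

\begin{theorem}[Carleman estimate]\label{thmC}
Let $\omega\subset\R^d$ be open and let $\mathcal K\subset\omega\cap\overline\Omega$ be compact. Let $\psi,\phi\in C^2(\omega)$, where $\phi$ vanishes near $\partial\Omega\cap\omega$, and $\phi=0$, $\nabla\phi\ne0$ on $\Gamma_*\cap\omega$. Let $\kappa>0$. Suppose that for every $\sigma\in[-1,1]$ the function $\psi_\sigma=\psi+\sigma\phi$ has no critical point and satisfies
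\begin{align}
&\M[\psi_\sigma]\ge2\kappa I&&\text{in }\omega\cap(\Omega_1\cup\Omega_2),\label{C1}\\
&2aD^2\psi_\sigma(\nabla\psi_\sigma,\nabla\psi_\sigma)+(\nabla a\cdot\nabla\psi_\sigma)|\nabla\psi_\sigma|^2\ge0&&\text{in }\omega\cap(\Omega_1\cup\Omega_2),\label{C2}\\
&\partial_{\nu_1}\psi_\sigma\ne0,\qquad(a_1-a_2)\,\partial_{\nu_1}\psi_\sigma\ge0&&\text{on }\omega\cap\Gamma_*.\label{C3}
\end{align}
Put $\Phi=\psi+|\phi|-\beta t^2$. Given $T,m>0$, there are $\beta_0,s_0,C>0$ such that
\begin{multline}\label{carl}
\int_\Omega e^{2s\Phi(0)}|\partial_tv(0)|^2dx+s\int_{-T}^T\!\int_\Omega e^{2s\Phi}\big(|\partial_tv|^2+|\nabla v|^2+s^2|v|^2\big)\,dxdt\\
\le C\int_{-T}^T\!\int_\Omega e^{2s\Phi}|L_qv|^2dxdt+Cs\int_{-T}^T\!\int_{\Gamma_\psi^+}e^{2s\Phi}|\partial_\nu v|^2dSdt
\end{multline}
for all $\beta\in[0,\beta_0]$, $s\ge s_0$, $q\in L^\infty_{\le m}(\Omega)$, and all finite energy $v$ with $L_qv\in L^2$ and compact support in $(-T,T)\times\mathcal K$.
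\end{theorem}

\begin{remark}
Suppose that $\Omega$ and $\Omega_1$ are balls centred at $x_0$, that $a$ is radial and satisfies the last inequality in \eqref{lions}, and that $\Gamma_0=\partial\Omega$. Then $T_1$ is the travel time from $x_0$ to $\partial\Omega$. Below this time \eqref{S} and \eqref{O} both fail, by finite speed of propagation, so they have the same minimal time. In general we do not determine the minimal time for \eqref{S} when \eqref{O} already holds before $T_1$. The constant in \eqref{S} comes from a compactness argument: it depends on $u_p$ and is not explicit.
\end{remark}

Section~\ref{secC} proves Theorem~\ref{thmC}. Section~\ref{secS} proves Theorems~\ref{thmS} and~\ref{thmE} and Corollary~\ref{cor}. Section~\ref{secX} proves Theorem~\ref{thmX}.

\section{Carleman estimates}\label{secC}

With a weight that is smooth across $\Gamma_*$, all the interface integrals can be made nonnegative, except for one in $s^3|w|^2$. We absorb that term by using several nearby smooth weights at once. Their maximum is $\Phi$. Weights with a corner, and the study of the roots of the normal symbol behind Step~4, are familiar from elliptic transmission problems \cite{LRR,LRL}.

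\subsection{Cut-off functions and localization}\label{secloc}

Let $x_*\in\Gamma_*\cup\partial\Omega$. Take a $C^2$ parametrization $\gamma$ of this hypersurface with $\gamma(0)=x_*$ and $D\gamma(0)$ isometric, and let $n(x')$ be the unit normal at $\gamma(x')$. For $\vartheta\in C_c^\infty(\R^{d-1})$ of integral one, set
\[
\Xi(x',x_d)=\gamma(x')+x_d\int\vartheta(z)\,n(x'+x_dz)\,dz .
\]
The first derivatives of the last term have the form $\int\tilde\vartheta(z)n(x'+x_dz)\,dz$ with $\tilde\vartheta\in C_c^\infty$. So $\Xi$ is a local $C^2$ diffeomorphism, $D\Xi(0)$ is orthogonal, and $\partial_d\Xi(x',0)=n(x')$.

Call a cut-off function \emph{admissible} if it is $C^2$, takes values in $[0,1]$, and has zero normal derivative on $\Gamma_*\cup\partial\Omega$. Products of cut-offs in $x'$ and in $x_d$ give admissible functions that equal $1$ near any given point and have arbitrarily small support. The products $\chi_1,\ \chi_2(1-\chi_1),\dots$ then give admissible partitions of unity. For admissible $\chi$ we have $\dv(a\nabla\chi)\in L^\infty(\Omega)$, hence
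\begin{equation}\label{comm}
|[L_q,\chi]v|\le C(|v|+|\nabla v|).
\end{equation}

We make three reductions in Theorem~\ref{thmC}.
\begin{itemize}
\item Mollifying in $t$ and using elliptic regularity for the transmission problem, we may assume that $v$ is smooth in $t$ with values in $H^2(\Omega_j)$, $j=1,2$. Then $v$ and $a\partial_{\nu_1}v$ do not jump across $\Gamma_*$.
\item Integrate $e^{2s\Phi}\partial_tv\,L_qv$ over $(-T,0)\times\Omega$. Since $\Phi$ is Lipschitz, this bounds the first term of \eqref{carl} by a constant times the second term plus the right-hand side. So only the second term has to be estimated.
\item The potential and the commutators \eqref{comm} are absorbed for large $s$. So we may assume that $q=0$ and that $v$ is supported in $(-T,T)\times B_r(x_*)$, where $x_*\in\mathcal K$ and $r$ is as small as we wish, depending on $x_*$.
\end{itemize}
Constants below do not depend on $r$, $\beta$ or $s$, once $r$, $\beta$ and $1/s$ are small. We write $\mathcal F$ for the right-hand side of \eqref{carl} with $C=1$, and
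\[
\Sigma_*=(-T,T)\times\Gamma_*,\qquad\mathsf e(w)=w_t^2+|\nabla w|^2+s^2w^2 .
\]
The symbol $[\,\cdot\,]_*$ denotes the trace from $\Omega_2$ minus the trace from $\Omega_1$.

\subsection{Proof of the Carleman estimate}

\subsubsection*{Step 1. Interior terms for one smooth weight}

In Steps 1 and 2 we fix $\sigma$ and write $\psi$ for $\psi_\sigma$. If $x_*\in\Gamma_*$, we exchange the names of the two sides if necessary, so that $\partial_{\nu_1}\psi>0$ and $a_1\ge a_2$ near $x_*$. We then choose $\theta\in(0,1)$ with
\begin{equation}\label{theta}
(1-\theta)|\nabla\psi(x_*)|<\partial_{\nu_1}\psi(x_*).
\end{equation}
If $x_*\notin\Gamma_*$, we take $\theta=1/2$ and $B_r(x_*)$ disjoint from $\Gamma_*$.

Let $h=a^{-1}\nabla a\cdot\nabla\psi$. Define $m_*$ so that $m_*+3\kappa/2$ is the least eigenvalue of $D^2\psi(x_*)$, and put $\ell=\Delta\psi(x_*)-2(1-\theta)m_*-\kappa$. By \eqref{C1} and continuity, in $B_r(x_*)\cap(\Omega_1\cup\Omega_2)$ we have
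\begin{equation}\label{frozen}
D^2\psi\ge(m_*+\kappa)I,\qquad h\le2m_*,\qquad\tfrac\kappa2\le\Delta\psi-\ell-2(1-\theta)m_*\le\tfrac{3\kappa}2 .
\end{equation}
Set $\varphi=\psi-\beta t^2$ and $w=e^{s\varphi}v$, and
\begin{gather*}
X=\nabla\psi\cdot\nabla-a^{-1}\varphi_t\partial_t,\qquad Q=|\nabla\psi|^2-a^{-1}\varphi_t^2,\\
P_1w=\Delta w-a^{-1}w_{tt}+s^2Qw,\qquad P_2w=-s(2Xw+\ell w).
\end{gather*}
In each subdomain,
\begin{equation}\label{split}
|P_1w+P_2w|\le C\big(e^{s\varphi}|L_0v|+|\nabla w|+s|w|\big).
\end{equation}
Write $\simeq$ for equality up to time derivatives and terms bounded by $C(\beta+s^{-1})\mathsf e(w)+C|\nabla w||Xw|$. With $k=a^\theta$ and $Y=\nabla\psi\cdot\nabla$, the product rule gives
\begin{align*}
-2k\Delta w\,Yw&\simeq-\dv\big(2kYw\nabla w-k|\nabla w|^2\nabla\psi\big)+2kD^2\psi(\nabla w,\nabla w)-\dv(k\nabla\psi)|\nabla w|^2,\\
2ka^{-1}w_{tt}Yw&\simeq-\dv(ka^{-1}w_t^2\nabla\psi)+\dv(ka^{-1}\nabla\psi)w_t^2,\\
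-2ks^2Qw\,Yw&=-\dv(ks^2Qw^2\nabla\psi)+s^2\dv(kQ\nabla\psi)w^2,\\
2ka^{-1}\varphi_tw_tP_1w&\simeq\dv(2ka^{-1}\varphi_tw_t\nabla w),\\
-k\ell wP_1w&\simeq-\dv(k\ell w\nabla w)+k\ell\big(|\nabla w|^2-a^{-1}w_t^2-s^2Qw^2\big).
\end{align*}
The sum of these lines is $s^{-1}a^\theta P_1w\,P_2w\simeq-\dv(a^\theta J)+a^\theta\mathcal A$, where
\begin{align*}
J&=(2Xw+\ell w)\nabla w+\big(a^{-1}w_t^2-|\nabla w|^2+s^2Qw^2\big)\nabla\psi,\\
\mathcal A&=2D^2\psi(\nabla w,\nabla w)-(\Delta\psi-\ell+\theta h)|\nabla w|^2+\big(\Delta\psi-\ell-(1-\theta)h\big)a^{-1}w_t^2\\
&\quad+s^2\big(2D^2\psi(\nabla\psi,\nabla\psi)+(\Delta\psi-\ell+\theta h)|\nabla\psi|^2\big)w^2 .
\end{align*}
By \eqref{frozen}, $h+\kappa/2\le\Delta\psi-\ell+\theta h\le2m_*+3\kappa/2$. Together with \eqref{C2}, this gives
\[
\mathcal A\ge\tfrac\kappa2\big(|\nabla w|^2+a^{-1}w_t^2+s^2|\nabla\psi|^2w^2\big).
\]
On $\partial\Omega$ we have $J\cdot\nu=\partial_\nu\psi\,|\partial_\nu w|^2$. We integrate the inequality $a^\theta|P_1w+P_2w|^2\ge a^\theta|P_2w|^2+2a^\theta P_1wP_2w$, use \eqref{split}, and absorb the remainders for small $\beta$ and large $s$. The result is
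\begin{equation}\label{step1}
\frac1C\iint\big(s\,\mathsf e(w)+s^2|Xw|^2\big)+2s\iint_{\Sigma_*}[a^\theta J\cdot\nu_1]_*\le C\mathcal F .
\end{equation}
If $x_*\notin\Gamma_*$, the sum of \eqref{step1} for $\sigma=\pm1$ is the required estimate. From now on $x_*\in\Gamma_*$, and $B_r(x_*)\subset\Omega$.

\subsubsection*{Step 2. Interface terms}

Let $\nabla_\tau$ be the tangential gradient. On $\Sigma_*$ put $\alpha=\partial_{\nu_1}\psi$, $b=\nabla_\tau\psi$ and $N=e^{s\varphi}a\partial_{\nu_1}v$. These quantities, and also $w$, $w_t$, $\nabla_\tau w$, are the same on both sides. Moreover $\partial_{\nu_1}w=N/a+s\alpha w$. So the trace of $a^\theta J\cdot\nu_1$ from $\Omega_j$ is $\mathcal B(a_j)$, for one function $\mathcal B$ of the real variable $a$:
\[
\mathcal B(a)=a^\theta\Big(\frac{\alpha N^2-2\varphi_tw_tN}{a^2}+\frac{2N\,b\cdot\nabla_\tau w+\alpha w_t^2}{a}-\alpha|\nabla_\tau w|^2\Big)+\mathcal B_0(a).
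\]
Here $\mathcal B_0$ collects the terms with a factor $w$, and
\[
|\mathcal B_0'(a)|\le Cs|w|\big(|N|+|w_t|+|\nabla_\tau w|+s|w|\big).
\]
With $\tilde N=N/a$, differentiation gives
\begin{multline*}
-a^{1-\theta}(\mathcal B-\mathcal B_0)'(a)=(2-\theta)\alpha\tilde N^2+2(1-\theta)\tilde N\,b\cdot\nabla_\tau w+\theta\alpha|\nabla_\tau w|^2\\
+(1-\theta)\alpha a^{-1}w_t^2-2(2-\theta)a^{-1}\varphi_tw_t\tilde N .
\end{multline*}
Condition \eqref{theta} says that $(1-\theta)^2|b|^2<\theta(2-\theta)\alpha^2$ at $x_*$. So this quadratic form in $(\tilde N,\nabla_\tau w,w_t)$ is positive definite for small $r$ and $\beta$. By Young's inequality,
\begin{equation}\label{step2}
[a^\theta J\cdot\nu_1]_*=-\int_{a_2}^{a_1}\mathcal B'(a)\,da\ge(a_1-a_2)\Big(\frac1C\big(w_t^2+|\nabla_\tau w|^2\big)-Cs^2w^2\Big).
\end{equation}

\subsubsection*{Step 3. Combining the weights}

We now reserve $\psi,\varphi,w,X$ for $\sigma=0$. For general $\sigma$ the corresponding objects are $w^\sigma=e^{s\sigma\phi}w$ and $X^\sigma=X+\sigma\nabla\phi\cdot\nabla$. All the $w^\sigma$ have the same trace on $\Sigma_*$. With sums over $\sigma\in\{\pm\frac13,\pm\frac23,\pm1\}$, define
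\[
\mathcal I=\sum_\sigma\iint\big(s\,\mathsf e(w^\sigma)+s^2|X^\sigma w^\sigma|^2\big),\qquad
\mathcal J=s\iint_{\Sigma_*}(a_1-a_2)\big(w_t^2+|\nabla_\tau w|^2\big).
\]
It remains to prove $\mathcal I\le C\mathcal F$. By \eqref{step1} and \eqref{step2},
\begin{equation}\label{sum}
\mathcal I+\mathcal J\le C\mathcal F+Cs^3\iint_{\Sigma_*}(a_1-a_2)w^2 .
\end{equation}
The expression
\[
e^{-s\sigma\phi}X^\sigma w^\sigma=Xw+\sigma\big(\nabla\phi\cdot\nabla w+sw\,\nabla\psi\cdot\nabla\phi\big)+\sigma^2s|\nabla\phi|^2w
\]
is a quadratic polynomial in $\sigma$. Its coefficients are controlled by its values at the three $\sigma$ that have the sign of $\phi(x)$. Therefore
\[
e^{s|\phi|/3}\big(s|w|+|\nabla\phi\cdot\nabla w|\big)\le C\sum_\sigma|X^\sigma w^\sigma| .
\]
Integrating $\dv(w^2\nabla\phi)$ over one side of the interface to bound the trace, we deduce
\begin{equation}\label{gain}
s^4\iint e^{2s|\phi|/3}w^2+s^3\iint_{\Sigma_*}w^2\le C\mathcal I .
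\end{equation}
If $a_1(x_*)=a_2(x_*)$, the last term of \eqref{sum} is thus at most $Cr\mathcal I$. It is absorbed for small $r$, and the proof ends in this case.

\subsubsection*{Step 4. Low frequencies of the trace, and conclusion}

Assume $a_1(x_*)>a_2(x_*)$. We pass to the coordinates given by $\Xi$, with $\Omega_2=\{x_d>0\}$. If $\varrho$ is the Jacobian, $\varrho L_0$ becomes $\varrho\partial_t^2-\dv(A\nabla)$. The matrix $A$ is $C^1$ on each side. On the support of $w$ we have $\varrho=1+O(r)$, $A=\bar a_jI+O(r)$ on side $j$, and $|\phi|\ge|x_d|/C$. Here $\bar a_j=a_j(x_*)$. Write $\nabla\psi(0)=(b,\alpha)$, so that $\alpha>0$.

Let $s(\tau,\xi)$ be the Fourier variable dual to $(t,x')$. Fix $\Lambda\ge1$, and let $w_\flat$ be the orthogonal projection of $w|_{x_d=0}$ onto the frequencies $|(\tau,\xi)|\le\Lambda$. We estimate $w_\flat$ by duality. Define $k_j$ by
\[
k_j^2=(\xi-ib)\cdot(\xi-ib)-\tau^2/\bar a_j,\qquad\re k_j\ge0 .
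\]
The difference $k_1^2-k_2^2$ is real and nonnegative. Since $2(\re k)^2=|k^2|+\re k^2$, it follows that $\re k_1\ge\re k_2$. Define $E(z)=E(z;\tau,\xi)$ as follows, with $j=1$ for $z<0$ and $j=2$ for $z>0$:
\[
E(z)=\mathbf 1_{z>0}\,e^{-\alpha z}\frac{\sinh(k_2z)}{\bar a_2k_2}\quad\text{if }\re k_2\le\alpha,\qquad
E(z)=-\frac{e^{-\alpha z-k_j|z|}}{\bar a_1k_1+\bar a_2k_2}\quad\text{if }\re k_2>\alpha .
\]
The first formula is extended by continuity to $k_2=0$. In both cases $E$ is continuous, it solves $(\partial_z+\alpha)^2E=k_j^2E$ on each side, and $[\bar a(\partial_z+\alpha)E]_*=1$. Moreover $|E|+|E'|+|E''|\le C_\Lambda(1+|z|)$ for $z\neq0$ and $|(\tau,\xi)|\le\Lambda$. In the second case this bound uses $\re k_1\ge\re k_2>\alpha$.

Let $G$ have tangential Fourier transform $E(sx_d)\widehat{w_\flat}$. It does not jump at $x_d=0$, and on each side
\begin{gather}
\partial_t^2G-\bar a_j\big(\nabla+s(b,\alpha)\big)^2G=0,\qquad[\bar a(\partial_d+s\alpha)G]_*=sw_\flat,\label{Geq}\\
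\|\partial_{t,x}^\gamma G(\cdot,x_d)\|_{L^2}\le C_\Lambda s^{|\gamma|}(1+s|x_d|)\|w_\flat\|,\qquad|\gamma|\le2 .\label{Gbd}
\end{gather}
In particular, the space-time $L^2$ norm of $e^{-s|\phi|/3}\partial^\gamma G$ on the support of $w$ is at most $C_\Lambda s^{|\gamma|-1/2}\|w_\flat\|$.

Put $\nabla_s=\nabla+s\nabla\psi$. Green's formula and the transmission conditions for $v$ give
\[
\iint\varrho\,e^{s\varphi}(L_0v)G=\iint_{x_d\ne0}w\big(\varrho(\partial_t+s\varphi_t)^2G-\nabla_s\cdot A\nabla_sG\big)-\iint_{x_d=0}w\,[(A\nabla_sG)_d]_* .
\]
Let $\eta=r+\beta+1/s$. By \eqref{Geq}, the factor of $w$ in the middle integral is bounded by $C\eta\sum_{|\gamma|\le2}s^{2-|\gamma|}|\partial^\gamma G|$. By \eqref{Geq} and \eqref{Gbd}, the last integral differs from $s\|w_\flat\|^2$ by at most $C_\Lambda\eta s\|w\|_{L^2(\Sigma_*)}\|w_\flat\|$. The Cauchy--Schwarz inequality yields
\[
s^{3/2}\|w_\flat\|\le C_\Lambda\mathcal F^{1/2}+C_\Lambda\eta\big(s^2\|e^{s|\phi|/3}w\|_{L^2}+s^{3/2}\|w\|_{L^2(\Sigma_*)}\big).
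\]
By \eqref{gain}, $s^3\|w_\flat\|^2\le C_\Lambda(\mathcal F+\eta^2\mathcal I)$. Since $a_1-a_2$ is bounded below near $x_*$, Plancherel's theorem bounds the remaining frequencies in terms of $\mathcal J$:
\[
s^3\iint_{\Sigma_*}w^2\le C_\Lambda(\mathcal F+\eta^2\mathcal I)+C\Lambda^{-2}\mathcal J .
\]
We insert this in \eqref{sum}, choose $\Lambda$ large, and then choose $\eta$ small. This gives $\mathcal I\le C\mathcal F$ and proves Theorem~\ref{thmC}. \qed

\section{Lipschitz stability}\label{secS}

\subsection{Setting up the Bukhgeim--Klibanov method}

Let $q\in L^\infty(\Omega)$ and $R\in H^1(0,T;L^\infty(\Omega))$ with $|R(0)|\ge\delta>0$. For $f\in L^2(\Omega)$, let $y$ be the finite energy solution of
\begin{equation}\label{lin}
L_qy=f\,\partial_tR,\qquad y(0)=0,\qquad\partial_ty(0)=fR(0).
\end{equation}
Set $\Ob_{q,R}f=\partial_\nu y|_{(0,T)\times\Gamma_0}$. By \eqref{hidden}, this operator is bounded between the $L^2$ spaces. Differentiating $L_q(u_p-u_q)=(q-p)u_p$ in time gives
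\begin{equation}\label{link}
\partial_\nu\partial_t(u_p-u_q)=\Ob_{q,u_p}(q-p).
\end{equation}
Inequality \eqref{O} says that $\Ob:=\Ob_{0,1}$ is bounded below. We extend $y$ and $\partial_tR$ as odd functions of $t$, so that \eqref{lin} holds on $(-T,T)$.

\subsection{Unique continuation along paths}

Say that $y$ is \emph{null at $x$ up to time $t$} if it vanishes on $(-t,t)\times V$ for some neighbourhood $V$ of $x$. We use Tataru's theorem \cite{Tat} in the following form; compare \cite[Proposition~2.1]{SU}.
\begin{quote}
Let $U\subset\R^d$ be open, let $a\in C^1(U)$ be positive, and let $q\in L^\infty(U)$. Suppose that $y\in H^1((-t_0,t_0)\times U)$ solves $L_qy=0$ and is null at $x\in U$ up to time $t_0$. If a path in $U$ of travel time less than $t'<t_0$ joins $x$ to $x'$, then $y$ is null at $x'$ up to time $t_0-t'$.
\end{quote}

\begin{lemma}\label{lemUC}
This statement remains true for the discontinuous coefficient $a$ and $U\subset\Omega$. It also holds if the path starts at a point $x\in\partial\Omega$ near which $U$ coincides with $\Omega$ and $y=\partial_\nu y=0$ for $|t|<t_0$.
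\end{lemma}

\begin{proof}
Let $z\in\Gamma_*\cap U$, and suppose that $y$ is null up to time $t$ at a point of $B_\varepsilon(z)\cap\Omega_j$. By Tataru's theorem in $U\cap\Omega_j$, $y$ vanishes in $B_\varepsilon(z)\cap\Omega_j$ up to time $t-C\varepsilon$. On this time interval, $y$ solves in $B_\varepsilon(z)$ the equation in which $a$ is replaced by a $C^1$ extension of $a_{3-j}$. So $y$ vanishes in $B_\varepsilon(z)$ up to time $t-2C\varepsilon$. Each of the finitely many contacts with $\Gamma_*$ therefore costs an arbitrarily short time. For the last assertion, extend $y$ by zero across $\partial\Omega$ near $x$.
\end{proof}

By \eqref{H1}, $D^2\mu\ge\rho I$ at every critical point of $\mu$ in $\overline\Omega$. These points are thus isolated, and they are strict local minima.

\begin{lemma}\label{lemT}
Assume \eqref{H1} and $\Gamma_0\supset\Gamma_\mu^+$. Then $T_1\le T_0$ under \eqref{H2}, and $T_1\le2T_0$ under \eqref{H3}.
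\end{lemma}

\begin{proof}
We may assume that $\mu$ has compact support. Let $\Theta_t$ be the flow of $\nabla\mu$. Apply Sard's theorem to the $C^1$ map $(t,z)\mapsto\Theta_t(z)$ from $\R\times(\Gamma_*\cup\partial\Omega)$ to $\R^d$. It shows that the orbit of almost every $x\in\Omega$ meets $\Gamma_*\cup\partial\Omega$ only transversally. By density, it suffices to bound $d_c(x)$ for such $x$, with $\nabla\mu(x)\neq0$.

The function $\mu$ increases along the orbit. Parametrize the orbit by travel time, so that $\dot x=\sqrt a\,e$ with $e=\nabla\mu/|\nabla\mu|$. In $\Omega_1\cup\Omega_2$,
\[
\frac d{dt}\frac{|\nabla\mu|}{\sqrt a}=\M[\mu]e\cdot e\ge\rho .
\]
Under \eqref{H2}, $|\nabla\mu|/\sqrt a$ does not decrease when the orbit crosses $\Gamma_*$. So the orbit reaches $\partial\Omega$ within time $T_0$, and by transversality it does so at a point of $\Gamma^+_\mu$. Under \eqref{H3} it crosses $\Gamma_*$ at most once, which gives $2T_0$.
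\end{proof}

\subsection{Applying the Carleman estimate}

\begin{proposition}\label{propU}
Under the geometric hypotheses of Theorem~\ref{thmE}, $\Ob_{q,R}$ is injective for $T>T_1$.
\end{proposition}

\begin{proof}
Suppose that $\Ob_{q,R}f=0$ and that $K=\supp f\subset\overline\Omega$ is not empty. Let $c=\max_K\mu$, attained at $x_*$. The set $K$ has no isolated point, so $x_*$ is not a strict local minimum of $\mu$. Hence $\nabla\mu(x_*)\ne0$. Fix $0<t_0<T-T_1$. By Lemma~\ref{lemUC},
\begin{equation}\label{vanish}
y=0\quad\text{in }(-t_0,t_0)\times\{x\in\Omega:\mu>c\}.
\end{equation}
The rest of the proof takes place near $x_*$ and for $|t|<t_0$.

If $x_*\in\Gamma_*$, we may assume that $a_1\ge a_2$ and $\partial_{\nu_1}\mu\ge0$ on $\Gamma_*$ near $x_*$. Under \eqref{H2} this is a matter of naming the sides. Under \eqref{H3}, call $\Omega_2$ the side where $\mu>c$. By \eqref{vanish}, multiplying $a_2$ by a small constant does not affect the equation for $y$ near $x_*$. It does not affect \eqref{H1} either.

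\emph{Choice of the weight.} Let $\tilde\mu=e^{\lambda(\mu-c)}-1$. Then
\begin{equation}\label{expo}
\M[\tilde\mu]=\lambda e^{\lambda(\mu-c)}\big(\M[\mu]+\lambda\nabla\mu\otimes\nabla\mu\big).
\end{equation}
Write $B_r=B_r(x_*)$. For $\lambda$ large and then $r$ small, $\tilde\mu$ has no critical point in $\overline B_{3r}$, and it satisfies \eqref{C1} and \eqref{C2} there with a positive margin.

If $x_*\notin\Gamma_*$, take $B_{3r}$ disjoint from $\Gamma_*$ and put $\phi=0$. Otherwise take $\overline B_{3r}\subset\Omega$, and let $\phi$ be $\varepsilon$ times the signed distance to $\Gamma_*$, positive in $\Omega_2$. Choose admissible cut-offs $\chi,\chi_1$ supported in $B_r$, with $\chi_1(x_*)=1$ and $\chi=1$ near $\supp\chi_1$. Put
\[
\psi=\tilde\mu-\eta(1-\chi_1)+2\phi,\qquad\Psi=\psi+|\phi|,
\]
where first $\eta>0$ and then $\varepsilon>0$ are small. Conditions \eqref{C1} and \eqref{C2} hold in $\omega=B_{3r}$. So does \eqref{C3}, because $\partial_{\nu_1}\psi_\sigma\ge\varepsilon$. Also $\Gamma^+_\psi\subset\Gamma_\mu^+\subset\Gamma_0$, and
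\begin{equation}\label{neg}
\Psi\le-\eta/2\quad\text{wherever }\mu\le c\text{ and }\chi_1=0 .
\end{equation}
Let $M=\max_{K\cap\overline B_{3r}}\Psi$, attained at $x^*$. We have $M\ge\Psi(x_*)=0$. So \eqref{neg} gives $\chi_1(x^*)\neq0$, and $\chi=1$ near $x^*$.

\emph{Vanishing above the level $M$.} We claim that, for $r$, $\eta$, $\varepsilon$ chosen small in this order,
\begin{equation}\label{vanish2}
y=0\quad\text{in }(-t_0/2,t_0/2)\times\{x\in B_r\cap\Omega:\Psi>M\}.
\end{equation}
If $x_*\notin\Gamma_*$, this follows from \eqref{vanish}, since $\Psi\le\tilde\mu$. Otherwise fix a unit vector $e$, transversal to $\Gamma_*$ at $x_*$, with $e\cdot\nabla\mu(x_*)>\frac34|\nabla\mu(x_*)|$. For small parameters, $\Psi$ increases in the direction $e$ in $B_{3r}$, and $\mu(x+2re)>c$ for all $x\in B_r$. If $x\in B_r$ and $\Psi(x)>M$, the segment from $x$ to $x+2re$ therefore avoids $K$. It meets $\Gamma_*$ at most once, and its travel time is less than $t_0/2$. Lemma~\ref{lemUC} and \eqref{vanish} give \eqref{vanish2}.

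\emph{Conclusion.} Let $\chi_0\in C_c^\infty(-t_0/2,t_0/2)$ take values in $[0,1]$ and equal $1$ for $|t|\le t_0/4$. We apply Theorem~\ref{thmC} to $v=\chi_0\chi y$ with $\beta=\beta_0$. The boundary term vanishes. By \eqref{vanish}, \eqref{neg} and \eqref{vanish2}, the $L^2$ function $[L_q,\chi_0\chi]y$ is supported where
\[
\Psi-\beta t^2\le M-\gamma,\qquad\gamma=\min\{\eta/2,\ \beta t_0^2/16\}.
\]
Consequently
\[
\delta^2\int_\Omega e^{2s\Psi}\chi^2f^2\le C\Big(\int_{-T}^Te^{-2s\beta t^2}\|\partial_tR(t)\|_{L^\infty}^2dt\Big)\int_\Omega e^{2s\Psi}\chi^2f^2+Ce^{2s(M-\gamma)} .
\]
The integral in $t$ tends to zero as $s\to\infty$, so the first term on the right is absorbed. Letting $s\to\infty$ gives $\chi f=0$ where $\Psi>M-\gamma$. Thus $f=0$ near $x^*$, which contradicts $x^*\in K$.
\end{proof}

\subsection{From uniqueness to stability}

\begin{lemma}\label{lemK}
If $f_k\rightharpoonup0$ in $L^2(\Omega)$ and $q_k\in L^\infty_{\le m}(\Omega)$, then $\Ob_{q_k,R}f_k-\Ob(R(0)f_k)\to0$ in $L^2$.
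\end{lemma}

\begin{proof}
Let $y_k$ solve \eqref{lin} for $(q_k,f_k)$. Let $z_k$ solve $L_0z_k=0$ with data $(0,R(0)f_k)$, and let $\zeta_k$ solve $L_0\zeta_k=f_k\partial_tR$ with zero data. Since $L^2$ embeds compactly in $H^{-1}$, we have $\sup_t\|z_k(t)\|_{L^2}\to0$.

We claim that $\mathcal N(\zeta_k)\to0$. By the energy estimate and density in $L^1(0,T;L^\infty(\Omega))$, it suffices to treat $\partial_tR=\chi(t)b(x)$ with $\chi\in C_c^\infty(0,T)$ and $b\in L^\infty(\Omega)$. In that case an integration by parts in Duhamel's formula gives $\mathcal N(\zeta_k)\le C\|bf_k\|_{H^{-1}}\to0$.

Now $y_k-z_k-\zeta_k$ has zero data, and $L_{q_k}(y_k-z_k-\zeta_k)=-q_k(z_k+\zeta_k)\to0$ in $L^2$. Hence $\mathcal N(y_k-z_k)\to0$. Since $L_0(y_k-z_k)$ is bounded in $L^2$, \eqref{hidden} concludes the proof.
\end{proof}

Consider the following weak form of \eqref{O}:
\begin{equation}\tag{W}\label{W}
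f_k\rightharpoonup0\ \text{ and }\ \Ob f_k\to0\quad\Longrightarrow\quad\|f_k\|_{L^2}\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmE}]
The bounds on $T_1$ are Lemma~\ref{lemT}, and (i) follows from \eqref{link} and Proposition~\ref{propU}. For (ii), we show that \eqref{S} and \eqref{O} are both equivalent to \eqref{W}.

Clearly \eqref{O} implies \eqref{W}. Assume \eqref{S}, with $m>\|p\|_{L^\infty}$. Take $q=p+\varepsilon f$ with $f\in L^\infty(\Omega)$, use \eqref{link}, and let $\varepsilon\to0$. We get $\|f\|_{L^2}\le C\|\Ob_{p,u_p}f\|_{L^2}$, and this extends to $f\in L^2(\Omega)$. Lemma~\ref{lemK}, applied to $f_k/u^0$, then gives \eqref{W}. This implication uses no hypothesis on $T$ or on the geometry.

Conversely, assume \eqref{W} and $T>T_1$. We claim that, for each $R$ as in \eqref{lin},
\begin{equation}\label{unif}
\|f\|_{L^2}\le C\|\Ob_{q,R}f\|_{L^2}\qquad\forall f\in L^2(\Omega),\ q\in L^\infty_{\le m}(\Omega).
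\end{equation}
The choices $R=u_p$ and $R=1$ then give \eqref{S} and \eqref{O}.

If \eqref{unif} fails, there are $q_k$ and $f_k$ with $\|f_k\|_{L^2}=1$ and $\Ob_{q_k,R}f_k\to0$. Along a subsequence, $f_k\rightharpoonup f$, $q_k\to q$ weakly-$*$, and the solutions $y_k$ converge to some $y$ in $C([0,T];L^2(\Omega))$. Then $L_0y_k\rightharpoonup f\partial_tR-qy$ in $L^2$. So $y$ solves \eqref{lin} and $\Ob_{q,R}f=0$. Proposition~\ref{propU} gives $f=0$. Lemma~\ref{lemK} and \eqref{W} now give $R(0)f_k\to0$ in $L^2$, a contradiction.
\end{proof}

\subsection{The observation time}

\begin{proof}[Proof of Theorem~\ref{thmS}]
Since $T>T_0\ge T_1$, it suffices to prove \eqref{W}. We use the multiplier method \cite{Lions}. Fix $\eta>0$ with $(\rho-\eta)T>\rho T_0$, and choose $\ell\in C^1(\overline\Omega)$ with $|\Delta\mu-\rho-\ell|\le\eta$.

Let $L_0z=0$ with data $(0,f)$, so that $\int_\Omega(z_t^2+a|\nabla z|^2)=\|f\|^2$ at all times. By density we may take for $f$ a finite sum of eigenfunctions. Multiplying by $2\nabla\mu\cdot\nabla z+\ell z$ and integrating over $(0,T)\times\Omega_j$, $j=1,2$, we find
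\begin{multline*}
\int_0^T\!\!\int_\Omega\Big((\Delta\mu-\ell)(z_t^2-a|\nabla z|^2)+2a\,\M[\mu]\nabla z\cdot\nabla z\Big)
+\int_0^T\!\!\int_{\Gamma_*}(a_1-a_2)\partial_{\nu_1}\mu\Big(|\nabla_\tau z|^2+\frac{(a\partial_{\nu_1}z)^2}{a_1a_2}\Big)\\
=\int_0^T\!\!\int_{\partial\Omega}a\,\partial_\nu\mu\,|\partial_\nu z|^2-\int_\Omega z_t(2\nabla\mu\cdot\nabla z+\ell z)\Big|_{t=T}-\int_0^T\!\!\int_\Omega az\nabla\ell\cdot\nabla z .
\end{multline*}
By \eqref{H1} and \eqref{H2}, the left-hand side is at least $(\rho-\eta)T\|f\|^2$. Also $|2z_t\nabla\mu\cdot\nabla z|\le\rho T_0(z_t^2+a|\nabla z|^2)$ and $\|z(t)\|_{L^2}\le C\|f\|_{H^{-1}}$. Hence
\[
\big((\rho-\eta)T-\rho T_0\big)\|f\|^2\le C\|\Ob f\|^2+C\|f\|\,\|f\|_{H^{-1}},
\]
which implies \eqref{W}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Take $\mu=|x-x_0|^2/2$.

(ii) Put $c=\sqrt{a_2}$. Since $a$ does not increase along rays from $x_0$, the radius of $\Omega$ is $cT_0$. Let $T<T_0$. Shifting slightly a diameter tangent to $\Gamma_*$ at $x_0$, we find a segment $\{\bar x+cte:|t|\le T\}\subset\Omega_2$ with $|e|=1$. For a nonzero $\chi\in C_c^\infty$ supported close to $\bar x$, the function
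\[
z_k=k^{-1}\big(\chi(x-cte)\,e^{ik(x\cdot e-ct)}-\chi(x+cte)\,e^{ik(x\cdot e+ct)}\big)
\]
is supported in $\Omega_2$ for $0\le t\le T$. It satisfies $z_k(0)=0$ and $L_0z_k=O(1/k)$. The functions $f_k=\partial_tz_k(0)=-2ic\chi e^{ikx\cdot e}+O(1/k)$ tend to zero weakly but not strongly, and $\Ob f_k\to0$ by \eqref{hidden}. So \eqref{W} fails for their real or imaginary parts, and therefore \eqref{S} fails.

(iii) In \cite{BIMO}, $\mu_i$ is the square of the Minkowski functional of $\Omega_1$ centred at $x_i$, for two distinct points $x_1,x_2\in\Omega_1$. The observation set is $\Gamma^+_{\mu_1}\cup\Gamma^+_{\mu_2}$. Outside a small ball $B_i$ around $x_i$, the hypotheses there give $D^2\mu_i\ge m_iI$ and $\nabla a\cdot\nabla\mu_i\le2(1-\rho)m_ia$, with $m_i>0$. Hence $\M[\mu_i]\ge\rho m_iI$ outside $B_i$. The balls are disjoint, lie inside $\Omega_1$, and are so small that $\mu_{3-i}>\mu_i$ on $\overline B_i$.

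Multiply $\mu_i$ by a cut-off that vanishes near $x_i$ and equals $1$ outside $B_i$, and keep the name $\mu_i$. Set $\mu=e^{\lambda\mu_1}+e^{\lambda\mu_2}$. As in \eqref{expo},
\[
\M[\mu]\ge\lambda e^{\lambda\mu_1}\M[\mu_1]+\lambda e^{\lambda\mu_2}\M[\mu_2].
\]
On $B_i$ the term of index $3-i$ dominates for large $\lambda$. So \eqref{H1} holds, with a new constant $\rho$. On $\Gamma_*$ we have $\mu=2e^\lambda$ and $\partial_{\nu_1}\mu>0$. Thus \eqref{H3} holds, and so does \eqref{H2} when $a_1\ge a_2$. Finally $\Gamma_\mu^+\subset\Gamma^+_{\mu_1}\cup\Gamma^+_{\mu_2}$, and Theorem~\ref{thmS} applies.
\end{proof}

\section{Observability without uniqueness}\label{secX}

We prove Theorem~\ref{thmX}. The geometry is a lattice of obstacles in a non-convex analytic domain. It was used by Liao, L\"u and Zhang \cite{LLZ} to show that geometric control does not imply observability for time-dependent potentials. They also remove residuals by a correction whose denominator is a sum of squares. Gluing modes of increasing frequency outside a cylinder goes back to Kumano-go \cite{Kum}. Here the potentials must not depend on time. The example uses a nonzero source $F$, as \eqref{wave} allows.

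\subsection{The domain}

Let $D\subset\R^2$ be a non-convex domain bounded by an analytic Jordan curve. A generalized ray cannot remain in $\partial D$ forever, since it would have to glide through a strictly concave arc. Locally uniform limits of generalized rays are generalized rays \cite[Section~24.3]{Hor}. So there are $T_*,\eta>0$ such that every generalized ray of $D$ of length $T_*$ contains a point at distance more than $2\eta$ from $\partial D$.

Consider the open discs of radius $r_*=0.45h$ centred on a triangular lattice of spacing $h$. Every line meets one of them. Indeed, a line is either dense modulo the lattice, or parallel to lattice rows that are at most $\sqrt3h/2<2r_*$ apart. By compactness and scaling, every segment of length $\eta$ meets a disc when $h<\eta$ is small enough.

Keep the discs whose centres lie in $D$ at distance more than $h/2$ from $\partial D$. Let $\Omega$ be $D$ minus their closures, and let $\Gamma_0$ be the union of their boundaries. A generalized ray of $\Omega$ that never hits $\Gamma_0$ transversally is a generalized ray of $D$ avoiding the open discs. Its length is therefore at most $T_*+\eta$. For an analytic boundary, the theorem of Bardos, Lebeau and Rauch \cite{BLR} gives observability as soon as all generalized rays of some fixed length meet $\Gamma_0$ at a non-diffractive point. So \eqref{O} holds for large $T$.

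\subsection{An approximate solution}

Around each disc use polar coordinates $(r_*\varrho,\vartheta)$, for $1\le\varrho<10/9$. These collars are disjoint, and we make the same construction in each of them. For a large integer $k_0$ and $k\ge k_0$ put
\[
\varrho_k=1+1/k,\qquad n_k=2^k,\qquad A_k=e^{-k^3},\qquad I_k=\{|\varrho-\varrho_k|\le n_k^{-2}\}.
\]
For $k>k_0$, with $J_n$ the Bessel function, define
\[
V_k=A_kJ_{n_k}(n_k\varrho/\varrho_k)\cos n_k\vartheta,\qquad\omega_k=n_k/(r_*\varrho_k).
\]
Let $\chi_k(\varrho)$ be a smooth cut-off that rises from $0$ to $1$ inside $I_{k+1}$ and returns to $0$ inside $I_{k-1}$, with $\chi_k^{(j)}=O(n_k^{2j})$.

Let $V_{k_0}=\varepsilon e_1$, where $e_1>0$ is the first Dirichlet eigenfunction of $D$, with eigenvalue $\omega_{k_0}^2$. Let $\chi_{k_0}$ rise from $0$ to $1$ inside $I_{k_0+1}$ and equal $1$ in the part of $\Omega$ beyond these annuli. In all cases $(\Delta+\omega_k^2)V_k=0$. Set
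\[
p=\sum_{k\ge k_0}\chi_kV_k,\qquad W=\sum_{k\ge k_0}\frac{1-\cos\omega_kt}{\omega_k^2}\,\chi_kV_k .
\]
All derivatives of $J_n$ are bounded by $1$. So $p$ and $W$ are smooth up to the boundary and vanish to infinite order on $\Gamma_0$. Also $W=0$ on $\partial D$, and $p\not\equiv0$. With $\Box=\partial_t^2-\Delta$,
\[
\Box W=p+H,\qquad H=-\sum_{k\ge k_0}\frac{1-\cos\omega_kt}{\omega_k^2}\,[\Delta,\chi_k]V_k .
\]
In $\Omega$, the error $H$ is supported in the interiors of the annuli $I_k$. On $I_k$, both $H$ and $p-V_k$ involve only $V_{k\pm1}$.

We use two classical facts \cite[Sections~8.2 and~8.7]{Wat}:
\[
J_n(n)\ge cn^{-1/3},\qquad|J_n(nx)|\le\Big(\frac{xe^{\sqrt{1-x^2}}}{1+\sqrt{1-x^2}}\Big)^n\le e^{-n(1-x^2)^{3/2}/3}\quad(0<x\le1).
\]
On $I_k$ we have $\varrho/\varrho_{k-1}\le1-1/(2k^2)$. So for $k>k_0+1$, $|V_{k-1}|\le\exp(-c2^k/k^3)$ on $I_k$. Also $A_{k+1}\le e^{-3k^2}A_k$. Interpolating with the bounds on the derivatives of $J_n$, we get, for all $j$ and $N$,
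\begin{equation}\label{small}
\|V_{k\pm1}\|_{C^j(I_k)}+\|H\|_{C^j(\R\times I_k)}=O(A_kn_k^{-N})\qquad(k\to\infty).
\end{equation}
On $I_k$, the argument of the Bessel function in $V_k$ is within $1/n_k$ of $n_k$. Hence $V_k^2+|\nabla V_k|^2\ge cA_k^2n_k^{-2/3}$ there. Taking $k_0$ large and then $\varepsilon>0$ small, we obtain
\begin{equation}\label{lower}
p^2+|\nabla p|^2\ge A_k^2/n_k\quad\text{on }I_k,\qquad k>k_0 .
\end{equation}
By Sard's theorem, we may also require $-\varepsilon$ to be a regular value of $\chi_{k_0+1}V_{k_0+1}/e_1$. Then $p^2+|\nabla p|^2>0$ on $I_{k_0}$ as well.

\subsection{Removing the error}

For a constant $M\ge1$ define
\[
b=\frac{H}{2(Mp^2+|\nabla p|^2)}\ \text{ on the }I_k,\qquad b=0\ \text{ elsewhere},\qquad w=W+p^2b .
\]
Since $H-2b|\nabla p|^2=2Mp^2b$, we have
\[
\Box w=pR,\qquad R=1+2Mpb+p\,\Box b-4\nabla p\cdot\nabla b-2b\Delta p .
\]
We have $\|p\|_{C^j(I_k)}=O(A_kn_k^{2j})$. So \eqref{small} and \eqref{lower} give $\|b\|_{C^j(\R\times I_k)}=O(A_k^{-1}n_k^{-N})$ for all $j$ and $N$. Each term of $R-1$ and of $p^2b$ contains a factor $p$ or one of its derivatives. Hence $R-1$ and $w$ are smooth on $\R\times\overline\Omega$ and vanish to infinite order on $\Gamma_0$. Moreover $w=0$ on $\partial\Omega$.

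At $t=0$ we have $b=\partial_tb=0$ and $w=\partial_tw=0$. Thus, on each $I_k$,
\[
|R(0)-1|=|p\,\partial_t^2b(0)|\le\frac{|\partial_t^2H(0)|}{2\sqrt M\sqrt{p^2+|\nabla p|^2}}\le\frac C{\sqrt M},
\]
with $C$ independent of $k$ and $M$. Fix $M$ so that $R(0)\ge1/2$, and take the data
\[
F=\Box R+pR,\qquad g=1,\qquad u^0=R(0),\qquad u^1=\partial_tR(0).
\]
Then $u_p=R$. Since $\Box(R+w)=F$, the solution for $q\equiv0$ is $u_q=R+w$. The two normal derivatives agree on $\Gamma_0$ at all times, which proves Theorem~\ref{thmX}. \qed

\end{document}
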